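\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,float}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eu}{\mathbb{E}^{\times}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Sandwiching at composite moduli, distorted couplings, and the optimality of the sieve exponent $3/4$\\ for the Erd\H{o}s--Straus conjecture}
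\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best bounds for the exceptional set of $4/n=1/x+1/y+1/z$ come from sieving by residue classes on which a polynomial identity gives a solution. They save a factor $\exp(-(\log N)^{\theta+o(1)})$, with $\theta=2/3$ (Vaughan), $5/7$ (Dahan) and $3/4$ (Trybushnyi). We solve this sieve problem for the complete system of identities, up to the constants in the exponents.

First, the proportion of primes $p\le N$ that escape every identity of modulus at most $Q$ is $\exp(-\Theta((\log Q)^3))$, uniformly for $\log Q\le\kappa_0(\log N)^{1/4}$. Hence, for infinitely many primes $p$, every denominator divisible by $p$ in every solution exceeds $p\exp(\kappa_0(\log p)^{1/4})$. The earlier bound had order $p\log p$. Second, the best sieve majorant of level $D$, with arbitrary weights and any finite set of identities, has mean $\exp(-\Theta((\log D)^{3/4}))$. So no such sieve can pass the exponent $3/4$, even with perfect equidistribution to every modulus up to a fixed power of $N$. Third, we prove a fundamental lemma for arbitrary systems of congruences, with no hypothesis on dimension or coprimality. We do not improve the upper bound for the exceptional set itself.
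\end{abstract}

\section{Introduction}

\subsection{Background and the question of a ceiling}

Erd\H{o}s and Straus conjectured that
\begin{equation}\label{es}
\frac4n=\frac1x+\frac1y+\frac1z
\end{equation}
can be solved in positive integers for every $n\ge2$. A solution for $n$ gives one for each multiple of $n$, so only primes matter. Write $E(N)$ for the set of $n\le N$ with no solution. Vaughan~\cite{V} proved $|E(N)|\ll N\exp(-\kappa(\log N)^{2/3})$ in 1970. In 2026, Dahan~\cite{D2} used composite moduli to obtain the exponent $5/7$, up to a power of $\log\log N$. For a structured part of the exceptional primes he stated a bound with exponent $1-o(1)$, leaving a diffuse part untreated. Trybushnyi~\cite{T} obtained $3/4$ for all of $E(N)$, which is the record. We determine how far sieving can go.

All these proofs discard classes on which \eqref{es} has a polynomial solution. For positive integer parameters, call the following reduced classes \emph{witness classes}. Their modulus is denoted by $q$.
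\begin{enumerate}[(W1),itemsep=0pt]
\item $n\equiv-f\pmod{4ad}$, where $f\mid4a^2d+1$; here $q=4ad$.
\item $n\equiv-f\pmod{4ac}$ and $an\equiv-c\pmod f$, where $(4ac,f)=1$; here $q=4acf$.
\item $n\equiv-f\pmod{4cd}$ and $n\equiv\nu\pmod f$, where $(4cd,f)=1$ and $\nu\bmod f$ satisfies $\nu^2\equiv-4c^2d$; here $q=4cdf$.
\item $en\equiv-1\pmod{4ab}$, where $e\mid a+b$ and $(e,4ab)=1$; here $q=4ab$.
\item $n\equiv-e\pmod{4ab}$, under the same conditions; here $q=4ab$.
\item $n\equiv-4a^2d\pmod f$, where $4ad\mid f+1$; here $q=f$.
\item $n\equiv-4a^2d-e\pmod{4ade}$, where $(4ad,e)=1$; here $q=4ade$.
\end{enumerate}
Elsholtz and Tao~\cite[Prop.~1.9]{ET} proved that this list is complete. Each witness class is solvable by polynomials, and all large primes of any reduced class solvable by polynomials lie in a finite union of witness classes. The sieves of \cite{V,D2,T} use (W6).

Two kinds of limitation were known.
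\begin{enumerate}[(1)]
\item \emph{Ceilings for restricted sieves.} Dahan~\cite{D1} showed that Vaughan's scheme with prime moduli cannot pass $2/3$. Trybushnyi~\cite{T} showed that $3/4$ is the limit of square weights in a model where his classes are independent. This leaves open other weights, the other six families, and the true correlations between classes.
\item \emph{Primes with no small witness.} Witness classes contain no squares, an observation going back to \cite{M,S,Y}. Combining this obstruction with Linnik's theorem, Dahan~\cite[\S9.3]{D2} found infinitely many primes $p$ that lie in no class (W6) of modulus below $(\frac15-o(1))\log p$.
\end{enumerate}

\subsection{Summary of main results}

A periodic function has \emph{level $D$} if it is a real linear combination of indicators of residue classes with moduli at most $D$. We write $\E F$ for the mean of $F$ over a period, and $\Eu F$ for its mean over reduced residues. Let $U_Q$ be the indicator of the integers lying in no witness class of modulus at most $Q$.

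\paragraph{1. Primes that escape all small identities.}
Let $w(p)$ be the least $t$ such that $pt$ is a denominator in some solution of \eqref{es} with $n=p$. Every solution has such a denominator, so the conjecture says that $w(p)<\infty$.

\begin{theorem}[Two-sided tail law]\label{A}
There are absolute constants $\kappa_0,\kappa,C>0$ such that, for large $N$ and $3\le Q\le\exp(\kappa_0(\log N)^{1/4})$,
\[
\pi(N)\,\ee^{-C(\log Q)^3}\ \ll\ \sum_{p\le N}U_Q(p)\ \ll\ \pi(N)\,\ee^{-\kappa(\log Q)^3}.
\]
The same bounds hold for $\#\{p\le N:w(p)>Q\}$. In particular, $w(p)>\exp(\kappa_0(\log p)^{1/4})$ for infinitely many primes $p$.
\end{theorem}

The lower bound is the new part. The upper bound is essentially the estimate behind \cite{T}, and we include a short proof of it.

\paragraph{2. The exact strength of the sieve.}
Call a periodic real function $F$ a \emph{sieve majorant} if $F(p)\ge0$ for all large primes, and $F(p)\ge1$ for all large primes outside some finite union of witness classes. The number and the moduli of these classes are unrestricted. The Selberg weights that give Vaughan's bound, the Bonferroni polynomial of \cite[\S7]{D2} and the square weights of \cite{T} are of this kind. A majorant bounds the number of exceptional primes by an expression with main term $\pi(N)\Eu F$, or $N\E F$ if one sums over integers.

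\begin{theorem}[Optimality of the exponent $3/4$]\label{B}
There are absolute constants $\kappa,C>0$ with the following properties, for all $D\ge3$.
\begin{enumerate}[(a)]
\item Let $F=F_0+\sum_i\lambda_i\ind_{a_i\bmod q_i}$ be a sieve majorant, where $F_0$ has level $D$, the sum is finite, the $q_i$ are arbitrary, and $\sum_i|\lambda_i|\le D$. Then
\[
\Eu F\ge\exp\big(-C(\log D)^{3/4}\big).
\]
If $F\ge0$ on $\Z$, the same bound holds for $\E F$.
\item Some sieve majorant $F\ge0$ of level $D$ has $\E F+\Eu F\ll\exp(-\kappa(\log D)^{3/4})$.
\item Let $Q$ be large, and consider functions $F$ of level $D$ with $F\le U_Q$ on reduced residues. If $\log D\le\kappa(\log Q)^4$, they all have $\Eu F\le0$. If $\log D\ge C(\log Q)^4$, one of them has $\Eu F>0$.
\end{enumerate}
\end{theorem}

Take $D=N^A$ with $A$ fixed. In (a), $F_0$ represents the terms for which perfect equidistribution is granted, and the $\lambda_i$ represent terms whose remainders are bounded trivially. Thus no majorant of this kind gives an exponent above $3/4$, or even $(\log N)^{3/4}$ times an unbounded factor. In particular, no such majorant extends the exponent $1-o(1)$ of \cite{D2} to all exceptional primes. Part (c) shows that the range of $Q$ in Theorem~\ref{A} is also the limit of the sieve.

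\paragraph{3. A fundamental lemma for arbitrary congruences.}
The passage from densities to primes rests on a result that is independent of \eqref{es}.

\begin{theorem}[Sandwiching at composite moduli]\label{C}
There is an absolute $\kappa>0$ with the following property. Let $Q\ge2$, and let $U$ be the indicator of the integers outside an arbitrary set of residue classes with moduli at most $Q$.
\begin{enumerate}[(a)]
\item For $D\ge Q^9$ there are functions $F^-\le U\le F^+$ of level $D$ and period $\lcm(1,\dots,\lfloor Q\rfloor)$ with $\E(F^+-F^-)\ll Q^6\exp(-\kappa\log D/\log Q)$.
\item On any set $I$ of $N$ consecutive integers,
\[
\sum_{n\in I}U(n)=N\,\E U+O\big(NQ^6\exp(-\kappa\log N/\log Q)\big).
\]
\end{enumerate}
\end{theorem}

\paragraph{4. Methods and their sources.}
Theorem~\ref{C} (Section~\ref{s2}) is an arithmetic form of Bazzi's theorem on bounded independence~\cite{Ba}, and its proof follows the argument of Razborov and Wigderson in \cite{R}. Section~\ref{s3} bounds the mass of all seven families on smooth moduli, building on divisor sums from \cite{ET}. Section~\ref{s4} constructs a random residue that avoids the witness classes, by the distortion method of Hough~\cite{H} and Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BB}.

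The main new step is in Section~\ref{s5}. A uniform residue can be recovered from that random survivor by changing its coordinates \emph{independently}, each with small probability. This removes the correlations between the classes. Chebyshev extrapolation, used for related purposes in \cite{LN}, then applies; compare also \cite{PYY}. Section~\ref{s6} uses Dahan's conditioning on small cofactors~\cite[\S7]{D2} and Gallagher's prime number theorem.

\begin{table}[H]
\centering\small
\begin{tabular}{p{4.2cm}p{4.9cm}p{4.3cm}}
\toprule
\textbf{Question} & \textbf{Previously} & \textbf{Here}\\
\midrule
Lower bound for $\Eu U_Q$ & $\exp(-O(Q/\log Q))$, from squares & $\exp(-C(\log Q)^3)$, sharp\\
Large values of $w(p)$ & $\gg\log p$ \cite{D2} & $>\exp(\kappa_0(\log p)^{1/4})$\\
Ceiling of the sieve & $2/3$ for prime moduli \cite{D1}; $3/4$ for square weights in a model \cite{T} & $3/4$ for all weights and all identities\\
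Exponent for $|E(N)|$ & $3/4$ \cite{T} & unchanged\\
\bottomrule
\end{tabular}
\caption{Comparison with earlier work.}
\end{table}

\subsection{Notation}

The letter $p$ denotes a prime, $P^+(q)$ is the largest prime factor of $q$, and $\tau,\omega,\rad$ have their usual meanings. The symbols $\kappa$ and $C$ denote positive absolute constants that may change from line to line. We write $\bP$ and $\bE$ for probability and expectation. A \emph{witness} is one of the types (W1)--(W7) together with an admissible tuple of parameters, and $r(q)$ is the number of witnesses of modulus $q$.

\section{Fourier concentration and sandwiching at composite moduli}\label{s2}

In this section $Q$ and $U$ are as in Theorem~\ref{C}, and $M=\lcm(1,\dots,\lfloor Q\rfloor)$. We use a consequence of H\aa stad's switching lemma that goes back to Linial, Mansour and Nisan~\cite{LMN}; see \cite[\S4.4]{O}. If $G:\{\pm1\}^m\to\{0,1\}$ is a product of $\{0,1\}$-valued functions, each depending on at most $W$ coordinates (a CNF of width $W$), then
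\begin{equation}\label{lmn}
\sum_{|S|>k}\widehat G(S)^2\ll\exp(-\kappa k/W)\qquad(k\ge0).
\end{equation}

\begin{lemma}[Mean-square approximation]\label{L2}
For $L\ge0$ there is a function $g$ of level $\ee^L$ and period $M$ with $\E(U-g)^2\ll\exp(-\kappa L/\log Q)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Weighted coordinates.} For $p\mid M$, number the base-$p$ digits of $n\bmod p^{v_p(M)}$ by $j=1,2,\dots$, starting from the units digit. Group the digits with $2^i\le j<2^{i+1}$ into a \emph{block} of weight $2^{i+1}\lceil\log p\rceil$. For uniform $n\bmod M$ the blocks are independent.

The residue modulo $p^v$ depends on blocks of total weight at most $4v\lceil\log p\rceil\le8\log p^v$. So each given class depends on blocks of total weight at most $W=8\log Q$. Conversely, a function of a set $T$ of blocks has a period that divides $M$ and is at most $\ee^{\wt(T)}$.

For each block choose a real orthonormal basis of functions containing $1$, and expand $U$ in the product basis. Let $U_T$ collect the terms whose nonconstant factors sit exactly at the blocks of $T$. Put $g=\sum_{\wt(T)\le L}U_T$. We must bound $\sum_{\wt(T)>L}\E U_T^2$.

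\step{Step 2: Reduction to the cube.} Take independent uniform residues $y^+,y^-$. For a vector $\sigma$ of signs indexed by the blocks, let $y^\sigma$ take its block $b$ from $y^{\sigma_b}$. Put $G(\sigma)=U(y^\sigma)$. A nonconstant basis function $\phi$ of block $b$ satisfies
\[
\phi(y^\sigma)=\phi^++\sigma_b\phi^-,\qquad\phi^\pm=\tfrac12\big(\phi(y^+)\pm\phi(y^-)\big).
\]
The variables $\phi^\pm$ have mean $0$ and mean square $\frac12$, and are mutually orthogonal. Hence
\[
\bE\,\widehat G(S)^2=\sum_{T\supseteq S}2^{-|T|}\,\E U_T^2 .
\]
By complementation, at least half of the subsets of $T$ have weight at least $\wt(T)/2$. Therefore
\begin{equation}\label{half}
\sum_{\wt(T)>L}\E U_T^2\le2\,\bE\sum_{\wt(S)>L/2}\widehat G(S)^2 .
\end{equation}

\step{Step 3: Removing the weights.} Fix $y^\pm$, and replace each $\sigma_b$ by a product of $\wt(b)$ new signs. Then $G$ becomes a CNF of width at most $W$, and $\widehat G(S)$ becomes the coefficient of a monomial of degree $\wt(S)$. Now \eqref{lmn} bounds the right side of \eqref{half}.
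\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(a) Let $A_1,\dots,A_K$ be the indicators of the distinct classes, so that $K\le Q^2$. Put $V_j=\prod_{i<j}(1-A_i)$. Then $1-U=\sum_jA_jV_j$. Lemma~\ref{L2} with $\ee^L=D^{1/3}$ gives $g_j$ with $\E(V_j-g_j)^2\le\epsilon$, where $\epsilon\ll\exp(-\kappa\log D/\log Q)$. Define
\[
F^+=\Big(1-\sum_jA_jg_j\Big)^2 .
\]
Considering $U=1$ and $U=0$ separately gives $F^+-U=\big(\sum_jA_j(V_j-g_j)\big)^2$. So $F^+\ge U$ and $\E(F^+-U)\le K^2\epsilon$, and $F^+$ has level $Q^2D^{2/3}$.

Let $F_j^+$ be the majorant of $V_j$ built in the same way, and put $F^-=1-\sum_jA_jF_j^+$. Then $F^-\le U$ and $\E(U-F^-)\le K^3\epsilon$. The level of $F^-$ is $Q^3D^{2/3}\le D$.

(b) Take $D=N^{1/6}$. The claim is trivial unless $D\ge Q^9$ and $\E(F^+-F^-)\le1$. In that case $F^\pm$ is a combination of at most $D^2$ additive characters with denominators at most $D$ and coefficients at most $2$ in modulus. Hence $\sum_IF^\pm=N\E F^\pm+O(D^3)$. The error $N^{1/2}$ is absorbed by decreasing $\kappa$.
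\end{proof}

Since $M/\varphi(M)\ll\log Q$, part (a) has the following consequence. For each $B>0$ there is $C_B$ such that, if $Q\ge3$ and $\log D\ge C_B(\log Q)^4$, then
\begin{equation}\label{gap}
\E(F^+-F^-)\le\tfrac14\ee^{-B(\log Q)^3},\qquad\Eu(F^+-F^-)\le\tfrac14\ee^{-B(\log Q)^3}.
\end{equation}

\section{The quadratic obstruction and the mass of the witness system}\label{s3}

\subsection{Squares, and denominators divisible by $p$}

The next two facts are classical. We give the short proofs.

\begin{lemma}[Quadratic obstruction]\label{sq}
No witness class of modulus $q$ is a square modulo $q$.
\end{lemma}

\begin{proof}
Suppose that $f\ge1$ is coprime to $4t$ and that $-f$ is a square modulo $4t$. Then $f\equiv3\pmod4$, and $f\equiv7\pmod8$ if $t$ is even. Reciprocity gives $\leg pf=\leg{-f}p=1$ for odd $p\mid t$. Hence $\leg{-s}f=-1$ for every $s\mid t$.

Now let $n$ be a square modulo $q$ in a witness class. In (W1) and (W3) we get $\leg{-d}f=-1$, although $-d$ is a square modulo $f$. In (W4) and (W5) we get $\leg{-ab}e=-1$, although $-ab\equiv a^2\pmod e$. In (W2), (W6) and (W7) we get, respectively,
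\[
\leg nf=\leg{-ac}f=-1,\qquad\leg nf=\leg{-d}f=-1,\qquad\leg ne=\leg{-d}e=-1,
\]
using $-f\equiv1\pmod{4ad}$ in (W6). This is impossible, because $f$, respectively $e$, divides $q$.
\end{proof}

\begin{lemma}[Denominators divisible by $p$]\label{den}
If a prime $p$ lies in a class \textup{(W6)} of modulus $4t-1$, then $pt$ is a denominator in a solution for $p$. The converse holds if $p>4t$.
\end{lemma}

\begin{proof}
Put $f=4t-1$. If $t=acd$, then $p\equiv-4a^2d\pmod f$ is equivalent to $f\mid cp+a$. In that case $b=(cp+a)/f$ gives
\[
\frac4p=\frac1{abd}+\frac1{acdp}+\frac1{bcdp}.
\]
Conversely, let $f/(pt)=1/(gu)+1/(gv)$ with $(u,v)=1$. Since $(f,pt)=1$, we have $uv\mid pt$ and $f\mid u+v$. If $p\nmid uv$, then $u+v\le t+1<f$, which is impossible. So, after a swap, $u=a$, $v=cp$ and $t=acd$.
\end{proof}

\subsection{Counting witnesses}

\begin{lemma}[Crude moments]\label{crude}
We have $r(q)\ll_\epsilon q^\epsilon$. For each integer $s\ge1$ and $X\ge2$, we have $\sum_{q\le X}r(q)^s\ll_sX(\log X)^{O_s(1)}$.
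\end{lemma}

\begin{proof}
The definitions give
\[
r(q)\le3\tau(q)^3+\tau(q+1)^2+\sum_{4ad=q}\big(\tau(4a^2d+1)+2\tau(a+d)\big).
\]
This proves the first claim. By H\"older's inequality, the second reduces to bounding all moments of $\tau(4a^2d+1)$ and $\tau(a+d)$ over $ad\le X$.

Every $n$ has a divisor $m\le n^{1/4}$ with $\tau(n)\le(2\tau(m))^8$, as in \cite{La}. Indeed, at most $8$ prime factors exceed $n^{1/8}$, and the others can be grouped greedily into at most $8$ factors not exceeding $n^{1/4}$. Fix the smaller of $a,d$, say $v$, and let the other run up to $T=X/v\ge v$. Both polynomials are at most $5T^3$ and have at most $\tau(m)$ roots modulo $m$. So the $s$-th moment in the running variable is $\ll_sT\sum_{m\le2T}\tau(m)^{8s+1}/m$. Now sum over $v$.
\end{proof}

Let $\rho_d(m)$ be the number of roots of $x^2\equiv-d\pmod m$ if $(m,2d)=1$, and $0$ otherwise. Note that $\rho_d(m_1m_2)\le\tau(m_1)\rho_d(m_2)$. The next argument is adapted from \cite{ET}.

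\begin{lemma}[Roots on average]\label{roots}
For $Y,Z>0$ and integers $\ell\ge1$,
\[
\sum_{d\le Y,\ \ell\mid d}\ \sum_{m\le Z}\rho_d(m)\ll YZ\,\frac{\log2\ell}{\ell}.
\]
\end{lemma}

\begin{proof}
We may assume $Y\ge\ell$. Let $\chi_d=\leg{-4d}{\cdot}$, a nonprincipal character modulo $4d$. Since $\rho_d\le1*\chi_d$, the inner sum is at most $Z+Z\sum_{g\le Z}\chi_d(g)/g$.

The terms $g>Y$ contribute $O(1)$ to the last sum, by partial summation. The terms $Y/\ell<g\le Y$ contribute $O(\log2\ell)$. For odd $g\le Y/\ell$, sum over $d$ first. The sum of $\chi_d(g)$ is at most $g$ in modulus if $g$ is not a square, and at most $Y/\ell$ if it is. These terms therefore total $O(Y/\ell)$.
\end{proof}

We also use the Erd\H{o}s-type bound \cite[Thm.~7.1]{ET}. Let $T>1$, and let $\Phi$ be a polynomial of bounded degree whose coefficients are nonnegative integers of size $T^{O(1)}$. Suppose its number $\rho(m)$ of roots modulo $m$ is bounded on prime powers. Then
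\begin{equation}\label{erd}
\sum_{n\le T}\tau(\Phi(n))\ll T\sum_{m\le T}\frac{\rho(m)}m .
\end{equation}

Give each witness a \emph{long parameter} $t$, with ties broken arbitrarily.
\begin{itemize}[itemsep=0pt]
\item In (W6), $t=q$.
\item In (W3), $t=\max(c,f)$ if this is at least $q^{1/5}$, and $t=d$ otherwise.
\item In the other types, $t$ is the largest of the two or three parameters whose product is $q/4$.
\end{itemize}
In all cases $t\mid q$ and $t\gg q^{1/5}$.

\begin{lemma}[Witnesses with prescribed divisors]\label{div}
Let $X\ge2$ and $k\ell\le X^{1/10}$. The number of witnesses with $X<q\le2X$, $k\mid t$ and $\ell\mid q/t$ is
\[
\ll\frac{\tau(k)}{k}\,\ell^{-9/10}\,X(\log X)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is large.

\step{Type (W6).} Here $\ell=1$ and $q+1=4acd$. Fix the two smallest of $a,c,d$, with product $v\ll X^{2/3}$. The third is at most $X/v$ and lies in at most one class modulo $k$. The count is $\ll\sum_v\tau(v)X/(kv)\ll X(\log X)^2/k$.

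\smallskip
In the other types write $q=4tv$ and $T=X/v$, so that $T/4<t\le T/2$. Then $\ell'=\ell/(\ell,4)$ divides $v$. We fix the parameters that make up $v$ and count the remaining choices.

\step{Types (W2) and (W7).} There are at most $T/k$ choices. Now use
\[
\sum_{v\le X,\ \ell'\mid v}\frac{\tau(v)}v\ll\frac{\tau(\ell)}\ell(\log X)^2 .
\]

\step{Types (W4) and (W5).} Here $v\le t$ and $k\le\sqrt T$. The number of choices is at most
\[
\sum_{t\le T/2,\ k\mid t}\tau(v+t)\le2\sum_{e\le\sqrt T}\Big(\frac{T\,(e,k)}{ek}+1\Big)\ll\frac{\tau(k)}kT\log X .
\]
Summing over $v$ adds a factor $O(\log X/\ell)$, with $T$ replaced by $X$.

\step{Type (W1).} Here $T/k\gg X^{2/5}$, so \eqref{erd} applies. If $t=d$, apply it to $4a^2kx+1$, which has at most one root to any modulus. This gives $O(Tk^{-1}\log X)$ choices, and we sum over $v=a$ as before.

If $t=a$, apply it to $4dk^2x^2+1$, which has at most $\rho_d(m)$ roots modulo $m$. By Lemma~\ref{roots} on dyadic ranges, the total is
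\begin{equation}\label{dy}
\ll\frac Xk\sum_{d\le X,\ \ell'\mid d}\ \sum_{m\le X}\frac{\rho_d(m)}{dm}\ll\frac Xk\cdot\frac{\log2\ell}\ell(\log X)^2 .
\end{equation}

\step{Type (W3).} There are $\rho_d(f)$ values of $\nu$. Split $\ell'=\ell_1\ell_2$ between the two factors of $v$, in at most $\tau(\ell)$ ways. We take $\ell_1\mid d$ when $d$ is one of these factors.

If $t=c$, write $f=\ell_2m$ and argue as in \eqref{dy}. This loses a factor $\tau(\ell_2)$.

If $t=f$, write $f=km$. For fixed $c$ and $Y\le d<2Y$ we have $m\le X/(kcY)$, so Lemma~\ref{roots} gives the count $\ll\tau(k)X\log(2\ell_1)/(kc\ell_1)$. Now sum over dyadic $Y$ and over multiples $c$ of $\ell_2$.

If $t=d$, then $f\ll X^{1/5}\ll T/k$. The sum of $\rho_{kd'}(f)$ over a complete set of residues $d'\bmod f$ is at most $f$. So there are $O(T/k)$ choices, and we finish as for (W2).

\smallskip
In every case the dependence on $\ell$ is $O(\tau(\ell)^2\ell^{-1}\log2\ell)=O(\ell^{-9/10})$.
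\end{proof}

\subsection{Smooth moduli}

Put $h(q)=\prod_{p\mid q}(1+2p^{-1/4})$.

\begin{proposition}[Mass of the complete system]\label{mass}
\leavevmode
\begin{enumerate}[(a)]
\item For $y\ge2$, we have $\displaystyle\sum_{P^+(q)\le y}\frac{r(q)h(q)}q\ll(\log y)^3$.
\item The series $\displaystyle\sum_q\frac{r(q)^2\tau(q)^4}{q\,P^+(q)^{1/3}}$ converges.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: The weight $h$.} We have $h(n)^2\le\prod_{p\mid n}(1+8p^{-1/4})\ll\sum_{k\mid n}k^{-1/5}$. Hence
\[
h(q)^2\ll\sum_{k\mid t}\sum_{\ell\mid q/t}(k\ell)^{-1/5}.
\]
Use Lemma~\ref{div} for $k\ell\le X^{1/10}$, and the bound $r(q)\tau(q)^2\ll q^\epsilon$ for the other terms. This gives
\begin{equation}\label{h2}
\sum_{X<q\le2X}r(q)h(q)^2\ll X(\log X)^2 .
\end{equation}

\step{Step 2: Smoothness.} We claim that
\begin{equation}\label{sm}
\sum_{X<q\le2X,\ P^+(q)\le y}r(q)\ll X(\log X)^2\min\Big(1,\frac{\log y}{\log X}\Big)^8 .
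\end{equation}
By \eqref{h2} we may assume $y^8\le X^{1/10}$. If $\rad(t)\le\sqrt t$, then $q$ has a square divisor $\gg X^{1/10}$. There are $O(X^{19/20})$ such $q$, and their contribution is negligible.

Every other witness counted in \eqref{sm} has $\sum_{p\mid t,\,p\le y}\log p\gg\log X$. Raise this inequality to the eighth power and apply Lemma~\ref{div} with $k=[p_1,\dots,p_8]$. The number of these witnesses is
\[
\ll\frac{X(\log X)^2}{(\log X)^8}\sum_{p_1,\dots,p_8\le y}\frac{\log p_1\cdots\log p_8}{[p_1,\dots,p_8]} .
\]
Group equal primes and use $\sum_{p\le y}(\log p)^j/p\ll(\log y)^j$. The last sum is then $O((\log y)^8)$, which proves \eqref{sm}.

\step{Step 3: Summation.} By Cauchy--Schwarz, \eqref{h2} and \eqref{sm}, the range $2^j<q\le2^{j+1}$ contributes $\ll j^2\min(1,\log y/j)^4$ to (a). The sum over $j$ is $O((\log y)^3)$.

For (b), the number of $y$-smooth integers up to $X$ is $\ll X\exp(-\log X/(2\log y))$ \cite[Ch.~III.5]{Te}. Taking $\log y=\sqrt{\log X}$ gives
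\[
\sum_{X<q\le2X}P^+(q)^{-2/3}\ll X\ee^{-\kappa\sqrt{\log X}}.
\]
By Cauchy--Schwarz and Lemma~\ref{crude}, this range contributes $\ll(\log X)^{O(1)}\ee^{-\kappa\sqrt{\log X}}$ to (b). That is summable over dyadic $X$.
\end{proof}

\section{A distorted random survivor and the density lower bound}\label{s4}

Let $\mathcal A$ be a finite set of witnesses, and let $M$ be a multiple of $8$ and of their moduli. Write
\[
(\Z/M\Z)^\times=\prod_{p\mid M}G_p,\qquad G_p=(\Z/p^{v_p(M)}\Z)^\times .
\]
A \emph{sequential} random point $x=(x_p)$ is one generated in increasing order of $p$ by the following rule. The earlier coordinates determine a nonempty set $A_p\subseteq G_p$, and $x_p$ is then chosen uniformly in $A_p$. Put $\epsilon_p=1-|A_p|/|G_p|$.

\begin{proposition}[Random survivor]\label{surv}
There is a sequential random point with the following properties. All constants are independent of $\mathcal A$ and $M$.
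\begin{enumerate}[(a)]
\item Always $\epsilon_p\le3/4$. Also $\bP(x\equiv a\bmod q)\le8^{\omega(q)}/q$ for all $a$ and all $q\mid M$.
\item With probability at least $3/4$, $x$ lies in no class of $\mathcal A$.
\item For $y\ge2$, we have $\bE\sum_{p\le y}\epsilon_p\ll(\log y)^3$.
\end{enumerate}
If $\chi$ is a real primitive character whose conductor divides $M$ and exceeds an absolute constant, we may also require that $\chi(x)=-1$ always.
\end{proposition}

\begin{proof}
\emph{Step 1: Construction.} Let $p_0\ge256$ be an absolute constant, to be fixed in Step~3. For $p\le p_0$, let $A_p$ be the set of squares in $G_p$.

For $p>p_0$, let $B_p$ be the set of values of $x_p$ that, together with the earlier coordinates, would put $x$ in a class of $\mathcal A$ whose modulus has largest prime factor $p$. Put $\beta_p=|B_p|/|G_p|$. If $\beta_p\le p^{-1/4}$, take $A_p=G_p\setminus B_p$. Otherwise say that $p$ \emph{overflows}, and take $A_p=G_p$. If no prime overflows, then $x$ avoids every class of $\mathcal A$, because Lemma~\ref{sq} deals with the moduli having $P^+(q)\le p_0$.

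If $\chi$ is given, let $p_1$ be the largest prime factor of its conductor. The conductor is squarefree apart from a factor dividing $8$, so $p_1>p_0$ once the conductor is large. Intersect $A_{p_1}$ with the half of $G_{p_1}$ on which $\chi(x)=-1$.

\step{Step 2: Distortion.} In all cases $|A_p|\ge|G_p|/4$. Given the earlier coordinates, a class modulo $p^v$ thus has probability at most $4/\varphi(p^v)\le8/p^v$. Successive conditioning proves (a). For $p>p_0$ with $p\ne p_1$, the factor $8$ improves to
\[
(1-1/p)^{-1}(1-p^{-1/4})^{-1}\le1+2p^{-1/4}.
\]
Hence
\begin{equation}\label{dist}
\bP(x\equiv a\bmod q)\le8^{\pi(p_0)+1}h(q)/q\qquad(q\mid M).
\end{equation}

\step{Step 3: Overflow is unlikely.} When $P^+(q)=p$, write $q=p^vq^\circ$ with $p\nmid q^\circ$. Summing over the witnesses $a\bmod q$ of $\mathcal A$ with $P^+(q)=p$, we have
\begin{equation}\label{beta}
\beta_p\le\sum2p^{-v}\,\ind[x\equiv a\bmod q^\circ].
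\end{equation}
Square this, and use (a) and the inequality $2r(q_1)r(q_2)\le r(q_1)^2+r(q_2)^2$. By symmetry,
\[
\bE\beta_p^2\ll\frac1p\sum_{P^+(q)=p}\frac{r(q)^2}{p^v}\sum_{P^+(s)<p}\frac{8^{\omega([q^\circ,s])}}{[q^\circ,s]} .
\]
Write $[q^\circ,s]=q^\circ s'$. Each $s'$ arises from at most $\tau(q^\circ)$ values of $s$, so the inner sum is $\ll\tau(q)^4(\log p)^8/q^\circ$. By Markov's inequality, the probability that some prime overflows is at most
\[
\sum_{p>p_0}p^{1/2}\,\bE\beta_p^2\ll\sum_{P^+(q)>p_0}\frac{r(q)^2\tau(q)^4}{q\,P^+(q)^{1/3}} .
\]
The implied constant does not depend on $p_0$. By Proposition~\ref{mass}(b), we can fix $p_0$ so that this probability is at most $1/4$. This proves (b).

\step{Step 4: The first moment.} We have $\epsilon_p\le\beta_p$ for all but $O(1)$ primes. Now \eqref{dist}, \eqref{beta} and Proposition~\ref{mass}(a) give (c).
\end{proof}

\begin{proposition}[Density of survivors]\label{low}
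There is an absolute $C_1$ such that $\Eu U_Q\ge\ee^{-C_1(\log Q)^3}$ for $Q\ge3$. The same bound holds for $\Eu(U_Q\ind_{\chi=-1})$, for every real primitive $\chi$ of sufficiently large conductor.
\end{proposition}

\begin{proof}
Let $\mathcal A$ consist of all witnesses of modulus at most $Q$. In the construction above, $\epsilon_p=0$ for all but $O(1)$ primes $p>Q$. By (b), (c) and Markov's inequality, with probability at least $1/2$ we have $U_Q(x)=1$ and $\sum_p\epsilon_p\le C(\log Q)^3$. Each such outcome has probability
\[
\varphi(M)^{-1}\prod_p(1-\epsilon_p)^{-1}\le\varphi(M)^{-1}\ee^{2C(\log Q)^3}.
\]
So there are at least $\frac12\varphi(M)\ee^{-2C(\log Q)^3}$ such outcomes. The version with $\chi$ is proved in the same way.
\end{proof}

\section{Coupling, Chebyshev extrapolation, and the ceiling $3/4$}\label{s5}

We use Chebyshev's inequality in the following form. If $g$ is a real polynomial of degree at most $k$ and $0<a<1$, then
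\begin{equation}\label{cheb}
|g(1)|\le(4/a)^k\max_{0\le s\le a}|g(s)| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}(a)]
By enlarging $D$ and $C$ we may assume that $D$ is large. Let $\mathcal A$ be the finite set of witnesses attached to $F$. Let $M$ be a multiple of $8$ and of every modulus occurring in $\mathcal A$ or in $F$. By Dirichlet's theorem, $F\ge0$ on $(\Z/M\Z)^\times$, and $F\ge1$ on the units outside the classes of $\mathcal A$.

Write $F=G+H$, where $H$ collects the terms $\lambda_i\ind_{a_i\bmod q_i}$ with $q_i>D^4$. Then $G$ has level $D^4$. To bound $\Eu F$, put $\Omega_p=G_p$. To bound $\E F$, put $\Omega_p=\Z/p^{v_p(M)}\Z$. In both cases $F\ge0$ on $\Omega=\prod_p\Omega_p$.

\step{Step 1: Good survivors.} Take $x$ from Proposition~\ref{surv}, and put $\eta_p=1-|A_p|/|\Omega_p|$. Then $\eta_p\le7/8$ and $\eta_p\le\epsilon_p+1/p$. Set $\lambda=(\log D)^{-1/4}$. Partial summation in Proposition~\ref{surv}(c) gives
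\[
\bE\sum_p\eta_pp^{-\lambda}\ll\lambda\int_0^\infty u^3\ee^{-\lambda u}\,du\ll\lambda^{-3}.
\]
So, with probability at least $1/2$, the point $x$ is \emph{good} in the sense that
\begin{equation}\label{good}
F(x)\ge1\qquad\text{and}\qquad\sum_p\eta_pp^{-\lambda}\le C\lambda^{-3}.
\end{equation}

\step{Step 2: Recovering the uniform measure.} Given $x$, choose the coordinates of a point $z$ independently, as follows. With probability $1-\eta_p$ put $z_p=x_p$. Otherwise choose $z_p$ uniformly in $\Omega_p\setminus A_p$.

The law of $z_p$ given $x$ depends only on the coordinates of $x$ up to $p$. So the pairs $(x_p,z_p)$ can be generated in increasing order of $p$. Given all earlier pairs, $x_p$ is uniform in $A_p$, and therefore $z_p$ is uniform in $\Omega_p$. Hence $z$ is uniform on $\Omega$, while its coordinates are independent given $x$.

\step{Step 3: A polynomial path from $z$ to $x$.} Fix a good $x$, and put $m_p=\lfloor\lambda\log p\rfloor$. For $0\le s\le1$, form $z^{(s)}$ from $z$ by independently resetting each coordinate to $x_p$ with probability $s^{m_p}$, where $0^0=1$. Define
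\[
g(s)=\bE\big[G(z^{(s)})\mid x\big],\qquad\text{so that}\qquad g(1)=G(x).
\]
Given $x$, the probability that $z^{(s)}$ lies in a class modulo $q$ is a product over $p\mid q$ of affine functions of $s^{m_p}$. It is thus a polynomial in $s$ of degree at most $\lambda\log q$. So $g$ is a polynomial of degree at most $4\lambda\log D$.

Resetting raises the probability of the value $x_p$ from $1-\eta_p$ to $1-\eta_p+s^{m_p}\eta_p$, and does not raise that of any other value. Given $x$, the law of $z^{(s)}$ is therefore at most $\prod_p(1+8s^{m_p}\eta_p)$ times the law of $z$. For $s\le1/\ee$ we have $s^{m_p}\le\ee\,p^{-\lambda}$. Hence \eqref{good} gives
\[
|g(s)|\le\exp(8\ee C\lambda^{-3})\,\bE\big[|G(z)|\mid x\big]\qquad(0\le s\le1/\ee).
\]
Now $\lambda\log D=\lambda^{-3}=(\log D)^{3/4}$, so \eqref{cheb} yields
\begin{equation}\label{key}
|G(x)|\le\Lambda\,\bE\big[|G(z)|\mid x\big],\qquad\Lambda=\exp\big(C'(\log D)^{3/4}\big),
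\end{equation}
with $C'$ absolute.

\step{Step 4: Positivity.} Since $F\ge0$ on $\Omega$, we have $|G|\le F+|H|$ there. For good $x$, \eqref{good} and \eqref{key} give
\[
1\le\Lambda\,\bE\big[F(z)+|H(z)|\mid x\big]+|H(x)| .
\]
The right side is nonnegative for every $x$. A class modulo $q>D^4$ contains $x$, or $z$, with probability at most $8^{\omega(q)}/q\ll D^{-2}$. So $\bE|H(x)|+\bE|H(z)|\ll1/D$. Taking expectations, we obtain
\[
\tfrac12\le\Lambda\,\bE F(z)+O(\Lambda/D).
\]
For large $D$ this gives $\bE F(z)\ge1/(4\Lambda)$. As $z$ is uniform on $\Omega$, the proof is complete.
\end{proof}

\section{Semi-composite witnesses, the sifting limit, and the transfer to primes}\label{s6}

\subsection{The matching upper bound}

Let $U_Q^*\ge U_Q$ be the indicator of the integers lying in no class (W6) of modulus at most $Q$. The next lemma follows the construction of \cite[\S7]{D2}. Estimating the errors by Cauchy--Schwarz lets the cofactor reach a power of $Q$, and this recovers the mass $(\log Q)^3$ first exploited in \cite{T}.

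\begin{lemma}[Conditional mass]\label{cond}
Let $Q$ be large, let $Z=Q^{1/100}$, and let $b$ be a reduced residue modulo $M_0=\lcm(1,\dots,\lfloor Z\rfloor)$. There are sets $B_p\subsetneq(\Z/p\Z)^\times$, for $Q^{1/2}<p\le Q^{3/4}$, with two properties.
\begin{enumerate}[(a)]
\item If $n\equiv b\pmod{M_0}$ and $n\bmod p\in B_p$ for some $p$, then $U_Q^*(n)=0$.
\item The mass $\mu=\sum_p|B_p|/p$ satisfies $\mu\gg(\log Q)^3$, uniformly in $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The classes.} Let $a,d\in(Z^3,Z^4]$ with $d$ squarefree. Let $\mathcal G(a,d)$ be the set of $g\le Z$ that divide $b+4a^2d$. Since $b$ is reduced, these $g$ are coprime to $2ad$.

Put $-4a^2d$ into $B_p$ whenever $pg\equiv-1\pmod{4ad}$ for some $g\in\mathcal G(a,d)$. The class (W6) with $f=pg$ then gives (a). The integers $4a^2d$ are distinct and smaller than $p-1$. Each triple $(a,d,p)$ admits at most one $g$, because $g<4ad$. Hence
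\[
\mu=\sum_{a,d}|\mathcal G(a,d)|\Big(\frac{\log(3/2)}{\varphi(4ad)}+O(\Delta(4ad))\Big).
\]
Here $\Delta(m)$ is the maximum, over reduced classes modulo $m$, of $|\sum1/p-\log(3/2)/\varphi(m)|$, the sum running over the primes of the class in $(Q^{1/2},Q^{3/4}]$.

\step{Step 2: The main term.} For odd $g\le Z$ and $(a,g)=1$, the condition $g\in\mathcal G(a,d)$ puts $d$ in one reduced class modulo $g$. That class contains $(Y/g)\prod_{p\nmid g}(1-p^{-2})+O(\sqrt Y)$ squarefree integers up to $Y$. The main term is therefore
\[
\gg(\log Q)^2\sum_{g\le Z,\ g\text{ odd}}\frac{\varphi(g)}{g^2}\gg(\log Q)^3 .
\]

\step{Step 3: The error term.} Given $a$, the conditions $g,g'\in\mathcal G(a,d)$ put $d$ in at most one class modulo $[g,g']\le Z^2$. Hence
\[
\sum_{a,d}\frac{|\mathcal G(a,d)|^2}{ad}\ll(\log Q)^2\sum_{g,g'\le Z}\frac1{[g,g']}\ll(\log Q)^5 .
\]
For $m\le4Z^8$, the Brun--Titchmarsh inequality gives $\Delta(m)\ll1/\varphi(m)$. The Bombieri--Vinogradov theorem gives $\sum_{m\le4Z^8}\Delta(m)\ll_A(\log Q)^{-A}$ for every $A$. Thus
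\[
\sum_{a,d}ad\,\Delta(4ad)^2\ll\sum_m\frac{\tau(m)m}{\varphi(m)}\Delta(m)\ll\Big(\sum_m\frac{\tau(m)^2m^2}{\varphi(m)^3}\Big)^{1/2}\Big(\sum_m\Delta(m)\Big)^{1/2}\ll1 .
\]
By Cauchy--Schwarz, the error in $\mu$ is $O((\log Q)^{5/2})$.
\end{proof}

For a uniform reduced residue $n$, the residues $n\bmod p$ in Lemma~\ref{cond} are independent of each other and of $b$. Given $b$, they avoid all the sets $B_p$ with probability at most $\ee^{-\mu}$. Therefore
\begin{equation}\label{up}
\Eu U_Q^*\ll\ee^{-\kappa(\log Q)^3}\qquad(Q\ge3).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}(b) and (c)]
(b) We may assume that $D$ is large. Define $Q$ by $\log D=C_B(\log Q)^4$, where $B=1$ in \eqref{gap}. Apply Theorem~\ref{C} to the classes (W6) of modulus at most $Q$, together with the classes $0\bmod p$ for $p\le Q$. The resulting $F^+$ is a nonnegative sieve majorant. Both of its means are bounded by \eqref{gap} and \eqref{up}.

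(c) The second assertion follows from \eqref{gap} with $B=C_1$ and Proposition~\ref{low}.

For the first, fix $b$ as in Lemma~\ref{cond}, and let $n$ be a uniform reduced residue congruent to $b$. For the primes with $B_p\ne\emptyset$, let $\xi_p$ be the indicator of $n\bmod p\in B_p$. These are independent Bernoulli variables with parameters $\beta_p=|B_p|/(p-1)$.

The function $\phi(\xi)=\bE[F(n)\mid\xi]$ is a multilinear polynomial of degree at most $k=2\log D/\log Q$. Moreover, $\phi(\xi)\le0$ for $\xi\ne0$. Suppose that $\bE\phi>0$. Then
\[
\phi(0)>0\qquad\text{and}\qquad\bE|\phi|\le2\phi(0)\prod_p(1-\beta_p).
\]
Let $g(s)$ be the expectation of $\phi$ after each $\xi_p$ is independently reset to $0$ with probability $s$. This is a polynomial of degree at most $k$, and $g(1)=\phi(0)$. For $s\le1/2$, comparing the two laws gives
\[
|g(s)|\le\bE|\phi|\prod_p\frac{1-\beta_p/2}{1-\beta_p}\le2\phi(0)\,\ee^{-\mu/2}.
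\]
Now \eqref{cheb} gives $1\le2\cdot8^k\ee^{-\mu/2}$. This is false if $Q$ is large and $\log D\le\kappa(\log Q)^4$ with $\kappa$ small. So $\bE\phi\le0$ for every $b$, and hence $\Eu F\le0$.
\end{proof}

\subsection{Transfer to the primes}

We use Gallagher's theorem~\cite{G} in the form of \cite[Lemmas~4.1 and~4.3]{MV}. There are absolute constants $\kappa_1,\kappa_2>0$ with the following properties. Among the primitive characters of conductor at most $P$, at most one has a real zero $\tilde\beta\ge1-\kappa_1/\log P$. If it exists, this character $\tilde\chi$ is quadratic, and its conductor tends to infinity with $P$. For $\exp(\sqrt{\log N})\le P\le N^{\kappa_2}$,
\begin{equation}\label{gal}
\sum_\chi\Big|\sum_{p\le N}\chi(p)\log p-\mathfrak m(\chi)\Big|\ll N\exp\Big(-\kappa_2\frac{\log N}{\log P}\Big).
\end{equation}
The sum is over the primitive characters of conductor at most $P$. Here $\mathfrak m(\chi)=N$ for the trivial character, $\mathfrak m(\tilde\chi)=-\sum_{n\le N}n^{\tilde\beta-1}\in[-N,0]$, and $\mathfrak m(\chi)=0$ otherwise.

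\begin{proof}[Proof of Theorem~\ref{A}]
\emph{Step 1: Summing a function of level $P$.} Put $P=N^\eta$ and $D=P^{1/2}$, where $\eta\le1/4$ is a small absolute constant. Let $G$ have level $P$ and a period $M'$ with $P^+(M')\le P$.

On reduced residues, $G=\sum_\chi\gamma_\chi\chi$, where only primitive characters of conductor at most $P$ occur and $|\gamma_\chi|\le\Eu|G|$. Removing the primes that divide $M'$ from the character sums costs $O(P^3\,\Eu|G|)$. If $\eta$ is small enough and $N$ is large, \eqref{gal} gives
\begin{equation}\label{tr}
\Big|\sum_{p\le N,\ p\nmid M'}G(p)\log p-N\,\Eu G-\gamma_{\tilde\chi}\,\mathfrak m(\tilde\chi)\Big|\le\tfrac15N\,\Eu|G| .
\end{equation}
The term with $\tilde\chi$ is omitted if there is no exceptional character.

Fix this $\eta$. Then choose $\kappa_0$ so small that $\log D\ge C_B(\log Q)^4$ throughout the range of the theorem, where $B=C_1$. Thus \eqref{gap} holds with $B=C_1$.

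\step{Step 2: The upper bound.} Let $G=F^+$ be the majorant of $U_Q^*$ from Theorem~\ref{C}. It is nonnegative. By \eqref{gap}, \eqref{up} and \eqref{tr},
\begin{equation}\label{ustar}
\sum_{p\le N}U_Q^*(p)\ll\sqrt N+\frac N{\log N}\,\Eu F^+\ll\pi(N)\,\ee^{-\kappa(\log Q)^3}.
\end{equation}

\step{Step 3: The lower bound.} If $\tilde\chi$ exists and has conductor at most $D$, put $H=\ind_{\tilde\chi=-1}$. Otherwise put $H=1$. Let $F^-$ be the minorant of $U_Q$ from Theorem~\ref{C}. Then $G=F^-H$ has level $P$, and $G\le U_QH\le U_Q$.

By Proposition~\ref{low}, $\delta=\Eu(U_QH)\ge\ee^{-C_1(\log Q)^3}$. So \eqref{gap} gives
\[
\Eu G\ge\tfrac34\delta\qquad\text{and}\qquad\Eu|G|\le\tfrac54\delta .
\]
If $H=1$, then $G$ has level $D$, and $\tilde\chi$ does not occur in its expansion. If $H\ne1$, then $G\tilde\chi=-G$, so $\gamma_{\tilde\chi}=-\Eu G<0$. In both cases the exceptional term in \eqref{tr} is nonnegative. Hence
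\[
\sum_{p\le N}U_Q(p)\log p\ge\tfrac34\delta N-\tfrac14\delta N=\tfrac12\delta N .
\]
This proves the lower bound.

\step{Step 4: The function $w$.} By Lemma~\ref{den}, $w(p)>Q$ implies $U_Q^*(p)=1$, so \eqref{ustar} gives the upper bound. By the same lemma, $p>4Q$ and $U_{4Q}(p)=1$ imply $w(p)>Q$. The lower bound follows from Step~3 applied with $4Q$, after decreasing $\kappa_0$; the primes up to $4Q$ are negligible.

Finally, take $Q=\exp(\kappa_0(\log N)^{1/4})$. The number of primes counted tends to infinity with $N$, and each of them satisfies $w(p)>Q\ge\exp(\kappa_0(\log p)^{1/4})$.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}[Scope of the results]
The primes counted in Theorem~\ref{A} are not claimed to be exceptions. They may have solutions that come from larger moduli, and the conjecture says that they do. Theorem~\ref{B} concerns majorants evaluated through the distribution of integers or primes in residue classes. It does not exclude a better bound for $|E(N)|$ by other means, and we have not obtained one.
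\end{remark}

At $Q=\exp(\kappa_0(\log N)^{1/4})$, Theorem~\ref{A} shows that the identities of modulus at most $Q$ really do leave $\pi(N)\exp(-\Theta((\log N)^{3/4}))$ primes uncovered. Theorem~\ref{B} shows that a sieve of polynomial level gains no more than a constant factor in the exponent from all the remaining identities together.

If the tail law of Theorem~\ref{A} persisted for larger $Q$, as the Poisson model of \cite{ET} suggests, then $\log\max_{p\le N}w(p)$ would have order $(\log N)^{1/3}$. This would imply the conjecture for large primes. By Theorem~\ref{B}, neither the upper-bound nor the lower-bound sieve can extend the law beyond $\log Q\asymp(\log N)^{1/4}$.

\end{document}
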